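\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\Num{\operatorname{Num}}
\def\End{\operatorname{End}}
\def\Nm{\operatorname{Norm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Supersingular Primes Inert in a Prescribed Field]{Supersingular Primes Inert in a Prescribed Imaginary Quadratic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For certain non-CM elliptic curves $E/\Q$ and imaginary quadratic fields $K$, Tian Wang proved a dichotomy: either the primes with Frobenius field $K$ obey a logarithmic lower bound, or $K$ embeds in the endomorphism algebras of infinitely many supersingular reductions of $E$. We give a short proof that the second alternative always holds, for every non-CM curve $E/\Q$ and every $K$. The proof combines Elkies's method with genus theory and needs no estimates for singular moduli. We also give an elementary proof of Wang's upper bound for primes with complex multiplication of small conductor, with a slightly better dependence on $K$.
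\end{abstract}
\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ without complex multiplication, with conductor $N_E$ and $j$-invariant $j_E$. Fix also a squarefree integer $\Delta\ge1$, and put $K=\Q(\sqrt{-\Delta})$. At a prime $p\nmid N_E$, the Frobenius endomorphism $\pi_p$ of the reduction $E_p$ generates an imaginary quadratic field. Lang and Trotter \cite{LT} conjectured that
\[
\pi_E(x,K):=\#\{p\le x: p\nmid N_E,\ \Q(\pi_p)\simeq K\}
\]
grows like a positive multiple of $x^{1/2}/\log x$. In this direction, Wang obtained the following dichotomy.

\begin{theorem}[{\cite[Theorem 1.1]{Wang}}]\label{thm:dichotomy}
Suppose that $\Delta\equiv-1\pmod 8$, that the numerator of $j_E$ is even, and that $E$ has Kodaira type $\operatorname{I}_0^*$ at each odd prime dividing $N_E$. Then at least one of the following is true.
\begin{enumerate}
\item For all large $x$, we have $\pi_E(x,K)\gg_{E,\Delta}\log x/(\log\log x)^3$.
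\item The field $K$ embeds in $\End_{\overline{\F}_p}(E_p)\otimes_\Z\Q$ for infinitely many supersingular primes $p$ of $E$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:dichotomy} by showing that (2) is always true, and that none of the three hypotheses is needed.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be any non-CM elliptic curve and $K$ any imaginary quadratic field. Then infinitely many supersingular primes of $E$ are inert in $K$. At each of them, $K$ embeds in $\End_{\overline{\F}_p}(E_p)\otimes_\Z\Q$.
\end{theorem}

\begin{remark}
The Lang--Trotter conjecture predicts that (1) is always true as well. Theorem~\ref{thm:dichotomy} does not assert this, and we prove no lower bound for $\pi_E(x,K)$.
\end{remark}

\begin{remark}
One cannot replace ``inert'' by ``split'' in Theorem~\ref{thm:main}. As Walji notes in the introduction of \cite{Walji}, if $E(\Q)$ has a subgroup of order $4$, then all large supersingular primes of $E$ are inert in $\Q(i)$.
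\end{remark}

Elkies proved that the set of supersingular primes is infinite, first over $\Q$ \cite{E87} and then over number fields with a real place \cite{E89}. Each prime he constructs is non-split in an auxiliary imaginary quadratic field, which changes from one step to the next. For a fixed field $K$, the theorem of Charles \cite{Charles} gives infinitely many $p$ such that $K$ embeds in $\End_{\overline{\F}_p}(E_p)\otimes\Q$. David, Fu and Wang \cite[Corollary 1.2]{DFW} recently showed that there are $\gg(\log\log x)^\eta$ such primes up to $x$, for each $0<\eta<1/2$. These two results use arithmetic intersection theory and count ordinary and supersingular primes together; neither yields Theorem~\ref{thm:dichotomy}.

Wang's proof compares the size of a value of a Hilbert class polynomial with its valuations at supersingular primes. It relies on a lower bound for heights of singular moduli, on Diophantine approximation and counting results for CM points near $j_E$, and on the $p$-adic theory of formal CM points. The proof below uses only the sign of such a value and its Hilbert symbols.

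The paper \cite{Wang} also contains an upper bound. Let $-d$ be the discriminant of $K$ and $\cO_{f^2d}$ its order of conductor $f$. For $0<\delta<1/2$, put
\[
\tilde\pi_E(x,K;\delta):=\#\{p\le x: p\nmid N_E,\ \cO_{f^2d}\hookrightarrow\End_{\overline{\F}_p}(E_p)\text{ for some }f\le 2p^\delta\}.
\]

\begin{theorem}\label{thm:upper}
Let $E/\Q$ be a non-CM elliptic curve. Uniformly for squarefree $\Delta\ge1$, $0<\delta<1/2$ and $x\ge1$, we have
\[
\tilde\pi_E(x,K;\delta)\ll_E\Delta^{1/2}\log(3\Delta)\,x^{2\delta}.
\]
\end{theorem}

With $(\log(3\Delta))^2$ in place of $\log(3\Delta)$, this is \cite[Theorem 1.2]{Wang}, which is proved there by arithmetic intersection theory.

Here is the idea behind Theorem~\ref{thm:main}. We take two auxiliary primes $\ell,\ell'$ and let $N$ be the value at $j_E$ of a class polynomial attached to $\Q(\sqrt{-\Delta\ell\ell'})$. Genus theory gives an equality of Hilbert symbols
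\[
(N,-\Delta)_p=(N,-\ell)_p=(N,-\Delta\ell\ell')_p
\]
at every prime $p$. A suitable choice of the ratio $\ell/\ell'$ makes $N$ negative, so by the product formula the common value is $-1$ at some $p$. A congruence on $\ell$ and the second symbol show that $p$ is new. The first symbol then shows that $p$ is inert in $K$, and the third that it is supersingular.

The scheme of combining a negative class polynomial value with reciprocity and Deuring's criterion is due to Elkies \cite{E87}. To our knowledge, so is the use of two auxiliary primes to position a real root \cite{E89}. Hilbert symbols are used for the reciprocity step by Nguyen \cite{Nguyen}, in work on quadratic $\Q$-curves. What we add is the fixed factor $\Delta$ in the discriminant, together with the use of genus theory to pass from the varying field to $K$. This also removes the need to factor the class polynomial modulo the auxiliary primes.

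For Theorem~\ref{thm:upper}, we count the prime factors of a product of class polynomial values. This is the method of Elkies and Murty \cite{E91}, which is also the starting point of \cite[Section 5]{Wang}. We bound the product by counting reduced quadratic forms.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} states the classical results that we quote. Section~\ref{sec:singular} contains two lemmas, one on the Hilbert symbols of $N$ and one on its sign. Theorems~\ref{thm:main} and~\ref{thm:dichotomy} are deduced in Section~\ref{sec:main}. Section~\ref{sec:upper}, which is independent of Sections~\ref{sec:singular} and~\ref{sec:main}, proves Theorem~\ref{thm:upper}.

\subsection*{List of notation and conventions}
\begin{enumerate}
\item The letters $p,\ell,\ell'$ stand for primes, and $v_p$ for the $p$-adic valuation. Supersingular primes are understood to be primes of good reduction.
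\item Number fields are subfields of $\mathbb C$, the upper half plane is $\mathbb H$, and $\sqrt{-t}=i\sqrt t$ for $t>0$.
\item We write $\Num(r)$ for the numerator of $r\in\Q$, and $\sigma(f)$ for the sum of the positive divisors of $f$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Besides the prime number theorem for arithmetic progressions, we use the following textbook results.

\subsection{Hilbert class polynomials}\label{sec:class}
A point $\tau\in\mathbb H$ has \emph{discriminant $-D$} if it is a root of a primitive polynomial $aX^2+bX+c\in\Z[X]$ with $b^2-4ac=-D$. The Hilbert class polynomial $P_D\in\Z[X]$ is monic and irreducible, and for $\tau\in\mathbb H$ we have $P_D(j(\tau))=0$ if and only if $\tau$ has discriminant $-D$. If $\alpha$ is a root of $P_D$ and $k=\Q(\sqrt{-D})$, then $k(\alpha)$ is a ring class field of $k$. In particular, it contains every unramified abelian extension of $k$. See \cite[\S\S7, 9, 11, 13]{Cox}.

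\subsection{Endomorphism rings of reductions}\label{sec:deuring}
Let $p\nmid N_E$, so that $j_E$ and all the values $P_D(j_E)$ are $p$-integral. Deuring's theorems \cite{Deuring} (see also \cite[Chapter 13]{Lang}) give the following.
\begin{enumerate}
\item[(D1)] If $v_p(P_D(j_E))>0$ and $p$ does not split in $\Q(\sqrt{-D})$, then $E_p$ is supersingular.
\item[(D2)] If $E_p$ is supersingular, then $\End_{\overline{\F}_p}(E_p)\otimes\Q$ is the quaternion algebra ramified exactly at $p$ and $\infty$. It contains every imaginary quadratic field in which $p$ does not split.
\item[(D3)] If $\cO_{f^2d}$ embeds in $\End_{\overline{\F}_p}(E_p)$, then $v_p(P_{f_0^2d}(j_E))>0$ for some $f_0\mid f$.
\end{enumerate}
Statement (D3), a form of the lifting theorem, is needed only for Theorem~\ref{thm:upper}.

\subsection{Real values of the $j$-function}\label{sec:real}
For $t>1$, put
\[
\tau_+(t)=\sqrt{-t},\qquad \tau_-(t)=\frac{1+\sqrt{-t}}2 .
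\]
The function $j\circ\tau_+$ is an increasing bijection from $(1,\infty)$ onto $(1728,\infty)$, and $j\circ\tau_-$ is a decreasing bijection from $(1,\infty)$ onto $(-\infty,1728)$. See \cite[Chapter V, \S2]{Silverman}.

\subsection{Hilbert symbols}\label{sec:hilbert}
We refer to \cite[Chapter III]{Serre}. For $a,b\in\Q^\times$, the symbol $(a,b)_p\in\{\pm1\}$ is multiplicative in each argument. It equals $1$ if $b$ is a square in $\Q_p$, or if $a$ is a norm from $\Q(\sqrt b)$. For an integer $b$,
\begin{equation}\label{eq:tame}
(a,b)_p=\left(\frac bp\right)^{v_p(a)}\qquad\text{if }p\nmid 2b.
\end{equation}
If $a$ and $b$ are both negative, then their symbol at the real place is $-1$, and the product formula gives a prime $p$ with $(a,b)_p=-1$.

\section{Singular moduli}\label{sec:singular}

Since $E$ has no CM, we have $j_E\ne1728$. Let $\tau=\tau_+$ if $j_E>1728$ and $\tau=\tau_-$ if $j_E<1728$, and write $J=j\circ\tau$. By Section~\ref{sec:real}, there is a unique $T>1$ with
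\[
J(T)=j_E.
\]
Throughout this section, $\ell$ and $\ell'$ are distinct primes, congruent to $3$ modulo $4$ and not dividing $\Delta$. Put
\[
n=\Delta\ell\ell',\qquad \alpha=J(n),\qquad P=P_D,\qquad N=P(j_E),
\]
where $-D$ is the discriminant of $\tau(n)$. Thus $n$ is squarefree, $\alpha$ is real with minimal polynomial $P$, and $\Q(\sqrt{-D})=\Q(\sqrt{-n})$.

\subsection{Non-archimedean properties}
The first lemma rests on the classical construction of the genus field \cite[\S6]{Cox}. We include the part of that construction which we need.

\begin{lemma}\label{lem:symbols}
The degree of $P$ is even, $N\ne0$, and for every prime $p$,
\[
(N,-\Delta)_p=(N,-\ell)_p=(N,-n)_p .
\]
\end{lemma}

\begin{proof}
Let $k=\Q(\sqrt{-n})$. The extension $k(\sqrt{-\ell})/k$ is unramified away from $\ell$, because $\Q(\sqrt{-\ell})$ has discriminant $-\ell$. It is also unramified above $\ell$, because it is generated by $\sqrt{n/\ell}$ and $\ell$ is an odd prime not dividing $n/\ell$. Hence $\sqrt{-\ell}\in k(\alpha)$, and in the same way $\sqrt{-\ell'}\in k(\alpha)$.

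It follows that $k(\alpha)$ contains $\sqrt{\ell\ell'}$ and $\sqrt{n/\ell'}=\sqrt{\Delta\ell}$. As $\alpha$ is real, $k(\alpha)\cap\R=\Q(\alpha)$. So $\Q(\alpha)$ contains the two quadratic fields $\Q(\sqrt{\Delta\ell})$ and $\Q(\sqrt{\ell\ell'})$. In particular $\deg P$ is even, and
\[
N=\Nm_{\Q(\alpha)/\Q}(j_E-\alpha)
\]
is nonzero. By transitivity of the norm, $N$ is a norm from each of these quadratic fields. Therefore $(N,\Delta\ell)_p=1$ and $(N,\ell\ell')_p=1$. Multiplying each equality by $(N,-\Delta)_p$ gives the lemma.
\end{proof}

\subsection{Archimedean properties}
The second lemma determines the sign of $N$ when $\ell/\ell'$ lies in a suitable interval.

\begin{lemma}\label{lem:sign}
Put $\rho=\ell/(\Delta\ell')$. If $\max\{1,T/4\}<\rho<T$, then $N<0$.
\end{lemma}

\begin{proof}
We first find all $t>1$ with $P(J(t))=0$. The point $\tau(t)$ is quadratic only when $t$ is rational, so write $t=a/b$ with $a,b$ coprime positive integers. Then $\tau_+(t)$ is a root of $bX^2+a$ and has discriminant $-4ab$. The point $\tau_-(t)$ is a root of $4bX^2-4bX+(a+b)$, whose content is $\gcd(4,a+b)$. Its discriminant is therefore
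\[
\begin{cases}
-ab&\text{if }ab\equiv3\pmod4,\\
-4ab&\text{if }ab\equiv1\pmod4,\\
-16ab&\text{if $ab$ is even.}
\end{cases}
\]
The three cases are distinguished by the $2$-adic valuation of the discriminant. Hence, for either choice of $\tau$, the discriminant of $\tau(a/b)$ and the product $ab$ determine each other. It follows that $P(J(a/b))=0$ if and only if $ab=n$.

Since $n$ is squarefree, the factors in any factorization $n=ab$ are coprime. Since $\ell>\Delta\ell'$, we have $a>b$ exactly when $\ell\mid a$. Writing $a=\ell e$, we find that the solutions $t>1$ of $P(J(t))=0$ are
\[
t=e^2\rho,\qquad e\text{ a positive divisor of }\Delta\ell'.
\]
The number of such $e$ is even, because $\Delta\ell'$ is not a square. As $\rho<T<4\rho$, all of them except $e=1$ give $t>T$.

So $P$ has an odd number of roots, all simple, in the interval $J((T,\infty))$. This interval is either $(j_E,\infty)$ or $(-\infty,j_E)$. Being monic of even degree, $P$ is positive near both $+\infty$ and $-\infty$. Hence $P(j_E)<0$.
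\end{proof}

\section{The supersingular alternative}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be any positive multiple of $8\Delta N_E$. We shall find a supersingular prime $p\nmid M$ that is inert in $K$. Since $M$ can be taken divisible by any given finite set of primes, there are then infinitely many such primes. The last assertion of the theorem follows from (D2).

Take a large prime $\ell'\equiv3\pmod4$ not dividing $\Delta$. Because $\max\{1,T/4\}<T$, the prime number theorem for arithmetic progressions provides a prime $\ell$ with
\[
\ell\equiv-1\pmod M,\qquad \max\{1,T/4\}\,\Delta\ell'<\ell<T\Delta\ell'.
\]
Then $\ell\equiv3\pmod 4$ and $\ell>\Delta\ell'$, so Section~\ref{sec:singular} applies. By Lemma~\ref{lem:sign}, $N<0$. The product formula for the pair $(N,-\Delta)$ and Lemma~\ref{lem:symbols} now give a prime $p$ such that
\[
(N,-\Delta)_p=(N,-\ell)_p=(N,-n)_p=-1 .
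\]

The second symbol shows that $-\ell$ is not a square in $\Q_p$. But $-\ell\equiv1\pmod M$ and $8\mid M$, so $-\ell$ is a square in $\Q_q$ for every prime $q\mid M$. Hence $p\nmid M$, and in particular $p\nmid2\Delta N_E$.

The first symbol and \eqref{eq:tame} now show that $p$ is inert in $K$ and that $v_p(N)$ is odd. As $p\nmid N_E$, the number $N$ is $p$-integral, so $v_p(N)>0$.

The third symbol shows that $-n$ is not a square in $\Q_p$, so $p$ does not split in $\Q(\sqrt{-n})=\Q(\sqrt{-D})$. By (D1), $E_p$ is supersingular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Alternative (2) holds by Theorem~\ref{thm:main}.
\end{proof}

\section{The upper bound}\label{sec:upper}

Recall that $-d$ is the discriminant of $K$, so $d\ge3$ and $d\in\{\Delta,4\Delta\}$. Since $E$ has no CM, the integers
\[
A_f:=|\Num(P_{f^2d}(j_E))|\qquad(f\ge1)
\]
are nonzero.

\subsection{A height bound}

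\begin{lemma}\label{lem:height}
For every $f\ge1$, we have $\log A_f\ll_E\sigma(f)\sqrt d\,(\log d)\log(fd)$.
\end{lemma}

\begin{proof}
The roots of $P_{f^2d}$ are the numbers $j(z)$ with $z=(-b+f\sqrt{-d})/(2a)$, where $(a,b,c)$ runs over the reduced primitive positive definite forms of discriminant $-f^2d$. These satisfy $-a<b\le a\le f\sqrt d$ and $\operatorname{Im}z\ge\sqrt3/2$. The $q$-expansion of $j$ gives $|j(z)|\ll e^{2\pi\operatorname{Im}z}$. If $j_E=s/t$ in lowest terms, then $A_f$ divides the nonzero integer $\prod_z(s-tj(z))$. Hence
\begin{equation}\label{eq:forms}
\log A_f\ll_E\sum_z\operatorname{Im}z=\frac{f\sqrt d}2\sum_{(a,b,c)}\frac1a .
\end{equation}

To count the forms, write $\cO_K=\Z[\omega]$ with $\omega=(d+\sqrt{-d})/2$, and let $R(m)$ be the number of ideals of $\cO_K$ of norm $m$. Given a form, define integers $u=-(b+fd)/2$ and $g=\gcd(a,u,f)$. We have $\Nm(u+f\omega)=ac$, so $g^2\mid ac$. As $g$ divides $a$ and $b$, it is prime to $c$. We may therefore write $a=g^2m$, $u=gu'$ and $f=gf'$, and then
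\[
mc=\Nm(u'+f'\omega)=u'^2+du'f'+\frac{d^2+d}4f'^2 .
\]
A prime dividing both $m$ and $f'$ would divide $u'$, contrary to the definition of $g$. So $f'$ is invertible modulo $m$, and $\omega\mapsto-u'/f'$ defines a ring homomorphism from $\cO_K$ onto $\Z/m\Z$. This homomorphism is determined by its kernel, an ideal of norm $m$.

For given $g$ and $m$, there are thus at most $R(m)$ possibilities for $u'$ modulo $m$, and at most $gR(m)$ for $u$ modulo $a$. The latter class determines $b$ modulo $2a$, and hence the form. Consequently
\begin{equation}\label{eq:ideals}
\sum_{(a,b,c)}\frac1a\le\sum_{g\mid f}\ \sum_{m\le fd}\frac{gR(m)}{g^2m}=\frac{\sigma(f)}f\sum_{m\le fd}\frac{R(m)}m .
\end{equation}

Finally, $R(m)=\sum_{v\mid m}\chi(v)$, where $\chi$ is the quadratic character modulo $d$ attached to $K$. We have $\sum_{v\le y}\chi(v)/v\ll\log d$ uniformly in $y$, by the trivial bound for $v\le d$ and partial summation for $v>d$. Thus
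\[
\sum_{m\le fd}\frac{R(m)}m=\sum_{w\le fd}\frac1w\sum_{v\le fd/w}\frac{\chi(v)}v\ll(\log d)\log(fd).
\]
Together with \eqref{eq:forms} and \eqref{eq:ideals}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Put $Y=2x^\delta$, $B=Y^2\sqrt d\log d$ and $r=\tilde\pi_E(x,K;\delta)$. It suffices to show that $r\ll_EB$, so we may assume $r>B$. By (D3), each of the $r$ primes being counted divides $\prod_{f\le Y}A_f$. This product is therefore at least $r!\ge r^{r/2}$. Using Lemma~\ref{lem:height}, the bound $\sum_{f\le Y}\sigma(f)\ll Y^2$ and the inequality $Yd\le B^2$, we get
\[
r\log r\le2\sum_{f\le Y}\log A_f\ll_E B\log(Yd)\ll B\log B .
\]
Since $\log r>\log B>0$, it follows that $r\ll_EB$. \qed

\end{document}
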